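\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Local randomness in Hardy's correlations: Exact implications of information causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantum mechanics at most one of the four observables in Hardy's argument can be locally random. Gazi, Rai, Kunkri and Rahaman found that the standard necessary condition for information causality permits two, and asked whether a stronger condition closes the gap. We prove that it does: information causality and quantum mechanics allow exactly the same marginals for Hardy's correlations. The main step is a general theorem. When many copies of a box are available, the original principle, stated for independent bits, is equivalent to its recent extension to correlated data. In particular the original principle implies the Tsirelson--Landau--Masanes inequality. We also determine where the principle stops. If two observables are within $\Delta$ of being locally random, the largest success probability compatible with all information causality protocols is $(1+o(1))/(2e\ln(1/\Delta))$, while the quantum value is at most $\sqrt{2\Delta}$. Finally, we classify all patterns of zero probabilities that the principle allows in a nonlocal box with two inputs and two outputs.
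\end{abstract}

\maketitle

\section{Introduction}

Quantum correlations violate Bell inequalities \cite{bell} without allowing signals, and so do stronger correlations that have never been observed \cite{PR}. Information causality (IC) \cite{IC} was proposed to tell the two kinds apart. It says that an $m$-bit message gives its receiver access to at most $m$ bits of information about the sender's independent data bits. The principle yields Tsirelson's bound and a quadratic inequality for the correlators \cite{IC,allcock}. Its exact consequences are hard to find, because it concerns every protocol on any number of boxes.

Hardy's argument \cite{hardy} is a natural test case \cite{ahanj}. Gazi, Rai, Kunkri and Rahaman \cite{gazi} asked which of its four inputs can be locally random, that is, have equally likely outputs. Of the fifteen nonempty sets of inputs, the quadratic inequality excludes eight. Their two-qubit calculation excludes three more. They left open whether a stronger consequence of IC removes this difference. The question belongs to the study of \emph{quantum voids}, the faces of the no-signaling polytope that contain nonlocal boxes but no nonlocal quantum box \cite{rai,chen}. Some voids are known to follow from IC \cite{rai,brito}.

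Recent progress has come from extending the principle to noisy channels \cite{MP} and to correlated data, with conditional mutual informations \cite{JGM,MJG}. Gachechiladze and Miklin \cite{GM} derived the Tsirelson--Landau--Masanes (TLM) inequality \cite{TLM} from the extended principle. They also showed that it is strictly stronger than macroscopic locality for two inputs and two outputs. Pompili and Budroni \cite{PB} analyzed all single-copy protocols. To our knowledge it was not known whether these conclusions follow from the original principle. In the other direction, Pompili and Weilenmann \cite{PW} used contraction inequalities to find post-quantum boxes that respect IC in all protocols.

In this article we assume only the original principle and prove four results.
\begin{enumerate}
\item In every finite bipartite Bell scenario, the original and the extended principle exclude the same boxes (Theorem \ref{equiv}).
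\item IC allows exactly the quantum marginals for Hardy's correlations (Theorem \ref{marg}). This answers the question of Ref.~\cite{gazi}. The TLM inequality is not enough for this.
\item For approximate local randomness we find the largest success probability allowed by IC, asymptotically and with its exact constant (Theorem \ref{rate}).
\item For two inputs and two outputs we determine exactly which quantum voids follow from IC (Theorem \ref{faces}).
\end{enumerate}

Sections II and III describe nonsignaling boxes and Hardy's correlations. In Sec.~IV we prove the equivalence, and derive one necessary and one sufficient condition for IC. Section V applies them to local randomness and Sec.~VI to the other faces of the polytope. Section VII concludes.

\section{Nonsignaling correlations with two inputs and two outputs}

Let $P(ab|xy)$, with $a,b,x,y\in\{0,1\}$, be a nonsignaling box. Write $A_x$ and $B_y$ for the outputs of Alice and Bob. Define eight events, with indices modulo $8$, by
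\[
S_1=\{A_1=1\},\quad S_2=\{B_0=0\},\quad S_3=\{A_0=1\},\quad S_4=\{B_1=0\},\quad S_{j+4}=\neg S_j .
\]
Odd indices belong to Alice and even indices to Bob. Put
\[
p_j=P(S_j),\qquad d_j=P(S_j\wedge\neg S_{j+1}),\qquad h=\tfrac12\Big(1-\sum_{j=1}^8 d_j\Big).
\]
We have $p_j-p_{j+1}=d_j-d_{j+4}$. Adding four consecutive relations gives
\begin{equation}\label{pj}
p_j=h+d_j+d_{j+1}+d_{j+2}+d_{j+3}.
\end{equation}
The sixteen entries of the box are the numbers $d_j$ and $P(S_j\wedge S_{j+1})=p_j-d_j$. For $p_j>0$,
\begin{equation}\label{cond}
P(\neg S_{j+1}|S_j)=d_j/p_j,\qquad P(\neg S_{j-1}|S_j)=d_{j+3}/p_j .
\end{equation}

The condition $h\le0$ is a CHSH inequality, so every nonlocal box has $h>0$ after a relabeling \cite{fine}. Conversely, any $h>0$ and $d_j\ge0$ with $2h+\sum_jd_j=1$ define a nonlocal nonsignaling box. It is a mixture of a Popescu--Rohrlich box, with weight $2h$, and eight local deterministic boxes, with weights $d_j$. Only its entries $d_j$ can vanish, and we call $\mathcal Z=\{j:d_j=0\}$ its \emph{zero set}.

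The maps $S_j\mapsto S_{j+1}$ and $S_j\mapsto S_{1-j}$ are relabelings that exchange the parties. They preserve $h$ and act as $d_j\mapsto d_{j+1}$ and $d_j\mapsto d_{4-j}$. Thus they generate the symmetries of an octagon on the indices of the $d_j$.

\section{Hardy's correlations under no-signaling}

As in Ref.~\cite{gazi}, a \emph{Hardy box} is a nonsignaling box with
\[
P(11|10)=P(00|00)=P(11|01)=0,\qquad P(11|11)>0 .
\]
The three zeros say that $d_1=d_2=d_3=0$. The success probability $P(11|11)=p_8-d_8$ then equals $h$. By Eq.~(\ref{pj}),
\begin{equation}\label{chain}
p_1=h+d_4,\qquad p_2=p_1+d_5,\qquad p_3=p_2+d_6,\qquad p_4=p_3+d_7=1-h-d_8 .
\end{equation}
The map $S_j\mapsto S_{1-j}$ takes Hardy boxes to Hardy boxes and replaces $p_j$ by $1-p_{5-j}$. We call it the \emph{reflection}.

\section{Conditions for respecting information causality}

The parties may use any finite number of independent copies of a box, together with shared and private randomness. Each party chooses the order of its boxes and their inputs adaptively. We may assume that Alice uses all her ends. By no-signaling, once her inputs $x_i$ and outputs $a_i$ are given, Bob's ends behave as independent devices with response $P(b|a_i,x_i,y)$.

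In the original task \cite{IC}, Alice holds independent uniform bits $\alpha_1,\dots,\alpha_N$ and sends $m$ bits. When Bob is asked for the $k$th bit, he outputs a bit $\beta_k$. A box \emph{respects IC} if
\begin{equation}\label{ic}
\sum_{k=1}^N I(\alpha_k:\beta_k)\le m\ \text{bits}
\end{equation}
for all $N$, all $m$ and all protocols, with either party as the sender. Quantum boxes respect IC \cite{IC}.

We write $H_2$ for the binary entropy and $D$ for the relative entropy. Logarithms are binary in Sec.~IV A and natural afterwards.

\subsection{Equivalence of the original and the extended principle}

In the extended task Alice holds finite-valued variables $X=(X_1,\dots,X_n)$ with any joint distribution. Let $T$ be her complete record, consisting of $X$ and her choices and outputs. Bob receives the output $Z$ of an arbitrary finite channel with input $T$. When asked for $X_k$, he is also told $X_{<k}=(X_1,\dots,X_{k-1})$. He then uses his boxes and outputs a finite-valued $G_k$. The extended principle requires
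\begin{equation}\label{ext}
\sum_{k=1}^n I(X_k:G_k|X_{<k})\le I(T:Z),
\end{equation}
with any shared randomness held fixed. This contains the inequalities used in Refs.~\cite{GM,PB}.

\begin{theorem}\label{equiv}
A nonsignaling box with finitely many inputs and outputs satisfies (\ref{ic}) for all protocols if and only if it satisfies (\ref{ext}) for all protocols.
\end{theorem}

The difficulty is that in the original task nobody tells Bob $X_{<k}$, and reading it from the boxes would use them up. We arrange for him to read it from \emph{other} boxes, using the parity checks of a product code \cite{elias}. We need two standard coding theorems. Both concern $\ell$ independent samples of a pair of finite variables, with $\eta>0$ fixed and $\ell\to\infty$.

(i) \emph{Channel simulation} \cite{rst}. With shared randomness and $\lceil\ell(I(T:Z)+\eta)\rceil$ bits, a sender holding $T^\ell$ can make a receiver output $Z^\ell$ so that $(T^\ell,Z^\ell)$ has the correct distribution up to total variation distance $o(1)$.

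(ii) \emph{Coding with side information} \cite{SW}. There is a function of $U^\ell$ with $\lceil\ell(H(U|Y)+\eta)\rceil$ bits that, together with $Y^\ell$, determines $U^\ell$ with probability $1-o(1)$.

\begin{proof}
Suppose that (\ref{ext}) holds, and let $R$ be the shared randomness of an original protocol. Independence gives $I(\alpha_k:\beta_k)\le I(\alpha_k:\beta_k|\alpha_{<k},R)$. Taking $Z$ to be the message yields (\ref{ic}).

Conversely, suppose that some protocol violates (\ref{ext}). We construct a violation of (\ref{ic}).

\emph{Step 1: independent data.} Both sides of (\ref{ext}) are continuous in the distribution of $X$. We may therefore assume that all probabilities $P(X_k|X_{<k})$ are multiples of $2^{-g}$ for some $g$. Then $X_k=\phi_k(U_k,X_{<k})$ for suitable functions $\phi_k$ and independent uniform $g$-bit strings $U_k$. Let Alice hold $U$ and compute $X$, and add $U$ to $T$. This leaves $I(T:Z)$ unchanged. The distribution of $(X,G_k)$ given $U_{\le j}$ depends only on $X_{\le j}$, so $H(G_k|U_{\le j})=H(G_k|X_{\le j})$. The left side of (\ref{ext}) is therefore unchanged too. The violation now reads
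\[
I(T:Z)+\sum_k H(U_k|G_k,U_{<k})=ng-\gamma,\qquad \gamma>0 .
\]

\emph{Step 2: reliable blocks.} A \emph{block} consists of $\ell$ independent runs. Its data are the strings $V_k=U_k^\ell$. Alice sends the message of (i) and, for each $k$, the message of (ii) for $U=U_k$ and $Y=(G_k,U_{<k})$. For small $\eta$ and large $\ell$ these messages total at most $\ell(ng-\gamma/2)$ bits.

If Bob knows $V_{<k}$, he can generate $Z^\ell$, run his $k$th strategy in every run, and decode $V_k$. His outputs arise from $(T^\ell,Z^\ell)$ by the same stochastic map whether the channel is real or simulated. Hence for every $k$ he fails with probability at most some $\epsilon_\ell\to0$.

\emph{Step 3: parity checks.} Fix an integer $L\ge4ng/\gamma$. Take $L^n$ independent blocks, labeled by $t\in\{1,\dots,L\}^n$, with data $V_k(t)$. Alice's database consists of all these $N=L^n\ell ng$ independent uniform bits. She sends all the block messages. In addition, for each $j$ and each line of the grid parallel to the $j$th axis, she sends the bitwise sum modulo $2$ of the strings $V_j$ on that line. These parities take $nL^{n-1}\ell g\le L^n\ell\gamma/4$ bits. Thus
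\begin{equation}\label{short}
m\le\Big(1-\frac{\gamma}{4ng}\Big)N .
\end{equation}

We claim that Bob can obtain $V_k(t)$ from the blocks in
\[
\mathcal C_k(t)=\{s:\ s_i=t_i\ \text{for all}\ i\ge k\},
\]
using each block once. For $k=1$ this is Step 2. For $k>1$ he proceeds recursively. For each $j<k$ and each $s\ne t$ on the line through $t$ in direction $j$, he obtains $V_j(s)$ from $\mathcal C_j(s)\subset\mathcal C_k(t)$. The parity of that line then gives him $V_j(t)$. For a point of $\mathcal C_j(s)$, the last coordinate in which it differs from $t$ is the $j$th, and that coordinate equals $s_j$. These sets are therefore pairwise disjoint and do not contain $t$. Bob now knows $V_{<k}(t)$ and has not touched block $t$, so he decodes $V_k(t)$ by Step 2.

The blocks used, their order, and the index decoded in each depend only on $(k,t)$. If every decoding is supplied with the true earlier strings, each fails with probability at most $\epsilon_\ell$. The actual procedure agrees with this one until the first failure. Bob therefore gets any requested bit with error at most $L^n\epsilon_\ell$. For large $\ell$, Fano's inequality gives
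\[
\sum_{k=1}^N I(\alpha_k:\beta_k)\ge N\,[1-H_2(L^n\epsilon_\ell)] .
\]
Since $L$ is fixed, this exceeds the bound (\ref{short}) on $m$ when $\ell$ is large enough.
\end{proof}

\subsection{A necessary condition}

We return to two inputs and two outputs. A \emph{preparation} $\tau$ consists of an input $x_\tau$ and a distribution $q_\tau$ on the outputs that Alice can get for this input. Its cost, and the distribution it prepares for Bob, are
\[
K_\tau=\sum_a q_\tau(a)\ln\frac{q_\tau(a)}{P(a|x_\tau)},\qquad
Q_\tau(b|y)=\sum_a q_\tau(a)P(b|a,x_\tau,y).
\]
For example, conditioning on one of Alice's events $S_j$ is a preparation of cost $\ln(1/p_j)$.

\begin{lemma}\label{nec}
Suppose that the box respects IC. Draw $\tau$ from any distribution on finitely many preparations, and draw $b_y$ from $Q_\tau(\cdot|y)$. Let $Q_y$ be the resulting distribution of $b_y$, and let $P_y$ be Bob's marginal in the box. Then, for $y'\ne y$,
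\begin{equation}\label{steer}
D(Q_y\|P_y)+I(\tau:b_{y'})\le \mathbb E\,K_\tau .
\end{equation}
\end{lemma}

The proof uses rare signals, as in the theory of capacity per unit cost \cite{verdu}. Such channels were applied to IC in Ref.~\cite{PB}.

\begin{proof}
By Theorem \ref{equiv} we may use (\ref{ext}). Let $X_1$ be a bit that equals $1$ with probability $\lambda$, and let $X_2=\tau$ be independent of it. Alice inputs $x_\tau$ and gets $a$. Put $W=1$ if $X_1=0$, and $W=q_\tau(a)/P(a|x_\tau)$ if $X_1=1$. For small $\kappa$, the channel outputs $Z=1$ with probability $\kappa W$ and $Z=0$ otherwise. Since $\mathbb E[W|X]=1$, the bit $Z$ is independent of $X$. Also
\[
I(T:Z)=H_2(\kappa)-\mathbb E\,H_2(\kappa W)=\kappa\,\mathbb E[W\ln W]+O(\kappa^2)=\kappa\lambda\,\mathbb EK_\tau+O(\kappa^2).
\]
If $Z=0$, Bob outputs a blank. If $Z=1$, he outputs the result of input $y$ for $k=1$ and of input $y'$ for $k=2$. Given $Z=1$, his device follows $Q_\tau$ if $X_1=1$ and his marginals if $X_1=0$. Hence
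\[
I(X_1:G_1)\ge\kappa\lambda\,D\big(Q_y\|\lambda Q_y+(1-\lambda)P_y\big),\qquad
I(X_2:G_2|X_1)=\kappa\lambda\,I(\tau:b_{y'}).
\]
Divide (\ref{ext}) by $\kappa\lambda$, let $\kappa\to0$, and then let $\lambda\to0$.
\end{proof}

For a box with no deterministic output, let $\hat A_x$ and $\hat B_y$ be the outputs rescaled to mean $0$ and variance $1$. Put $C_{xy}=\langle\hat A_x\hat B_y\rangle$ and $s_{xy}=(1-C_{xy}^2)^{1/2}$.

\begin{corollary}
The original principle (\ref{ic}) implies the TLM inequality
\begin{equation}\label{tlm}
|C_{00}C_{10}-C_{01}C_{11}|\le s_{00}s_{10}+s_{01}s_{11}.
\end{equation}
\end{corollary}

\begin{proof}
This follows from Theorem \ref{equiv} and Ref.~\cite{GM}. For completeness we give the second-order argument of that reference in our notation. Choose $\tau=x$ with probability $\pi_x>0$, and take $q_x(a)=P(a|x)[1+\epsilon\,l_x\hat A_x(a)/\pi_x]$ with real $l_x$. The terms of order $\epsilon^2$ in (\ref{steer}), for $y=0$, give
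\[
\Big(\sum_xl_xC_{x0}\Big)^2-\Big(\sum_xl_xC_{x1}\Big)^2\le\sum_x l_x^2s_{x1}^2/\pi_x .
\]
The infimum of the right side over $\pi$ is $(\sum_x|l_x|s_{x1})^2$. Expanding the squares gives
\[
2l_0l_1(C_{00}C_{10}-C_{01}C_{11})\le l_0^2s_{00}^2+l_1^2s_{10}^2+2|l_0l_1|s_{01}s_{11}.
\]
Divide by $2|l_0l_1|$ and optimize over $l_0/l_1$.
\end{proof}

In this scenario (\ref{tlm}) is the condition of macroscopic locality \cite{ML}. For uniform marginals it characterizes the quantum boxes \cite{TLM}. So a box with all four inputs locally random respects the original principle if and only if it is quantum.

\subsection{A sufficient condition}

Describe the state of Bob's device by the point $\omega(a,x)=\big(P(S_2|a,x),P(S_4|a,x)\big)$ of the unit square. The four corners are the deterministic devices.

\begin{lemma}\label{suf}
Suppose that there is a probability distribution $\mu$ on the corners such that
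\begin{equation}\label{dom}
\sum_aP(a|x)\,e^{f(\omega(a,x))}\le\int e^f\,d\mu
\end{equation}
for both inputs $x$ and every affine function $f$. Then (\ref{ic}) holds for all protocols in which Alice is the sender.
\end{lemma}

The proof replaces one box at a time, as in the tensorization of hypercontractive inequalities. See Refs.~\cite{BG,PW} for related treatments of adaptive protocols.

\begin{proof}
Conditioning on randomness that is independent of the data cannot lower the left side of (\ref{ic}). So assume that the strategies are deterministic and use $J$ boxes. Let $\omega=(\omega_1,\dots,\omega_J)$ be the states in which Alice leaves Bob's devices, and let $c=(c_1,\dots,c_J)$ be independent corners drawn from $\mu$. If $F$ is affine in each $\omega_i$ separately, then for fixed data $\alpha$,
\begin{equation}\label{replace}
\mathbb E\,e^{F(\omega)}\le\mathbb E\,e^{F(c)} .
\end{equation}
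This follows by induction on $J$. Condition on the output of the first box that Alice uses, and apply the induction hypothesis to the remaining boxes. Then fix their corners and apply (\ref{dom}) to the first box.

Choose any strictly positive conditional distributions $R_k(\alpha_k|\beta_k)$. For each $M\in\{0,1\}^m$ define
\[
F_{\alpha,M}(\omega)=\sum_k\mathbb E\,\ln[2R_k(\alpha_k|\beta_k)],
\]
where the expectation is over the output $\beta_k$ of Bob's $k$th strategy, run with message $M$ on devices in the states $\omega$. Each strategy uses each device at most once, so $F_{\alpha,M}$ is affine in each $\omega_i$.

At a tuple of corners $c$, each $\beta_k$ is a fixed function of $M$ and $c$. The average of $e^{F_{\alpha,M}(c)}=\prod_k2R_k(\alpha_k|\beta_k)$ over $\alpha$ is therefore $1$. Let $M^*$ be the message actually sent. Jensen's inequality and (\ref{replace}) give
\[
\exp\mathbb E\,F_{\alpha,M^*}(\omega)\le\sum_M\mathbb E\,e^{F_{\alpha,M}(\omega)}\le\sum_M\mathbb E\,e^{F_{\alpha,M}(c)}=2^m .
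\]
The supremum of $\mathbb E\,F_{\alpha,M^*}(\omega)$ over the $R_k$ is $\sum_kI(\alpha_k:\beta_k)$.
\end{proof}

We next construct candidates for $\mu$ when $h>0$. Let the sender be the owner of $S_j$, and use the probabilities of $(S_{j-1},S_{j+1})$ as coordinates on the receiver's square. Put $w_j=h+d_{j+1}+d_{j+2}$. By (\ref{pj}) and (\ref{cond}), the states prepared by $S_j$ and $S_{j+4}$ are the barycenters of the following measures, whose total masses are $p_j$ and $p_{j+4}$:
\[
\nu_j=w_j[11]+d_j[10]+d_{j+3}[01],\qquad
\nu_{j+4}=w_{j+4}[00]+d_{j-1}[10]+d_{j+4}[01].
\]
Here $[c]$ is a unit mass at the corner $c$. Define
\[
\mu_j^r=\nu_j+\nu_{j+4}-r\big([11]+[00]-[10]-[01]\big).
\]
In the same coordinates, $\mu_{j+2}^0$ has masses $w_j-h$, $w_{j+4}-h$, $h+d_{j-1}+d_j$ and $h+d_{j+3}+d_{j+4}$ at $11$, $00$, $10$ and $01$. Thus, as measures on the receiver's deterministic devices,
\begin{equation}\label{same}
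\mu_j^r=\mu_{j+4}^r=\mu_{j+2}^{h-r}.
\end{equation}

\begin{lemma}\label{slack}
Put $u_j=\min(w_j,d_j)$, $v_j=\min(w_{j+4},d_{j-1})$ and
\[
r_j=\min\big\{\tfrac12\min(u_j,v_j),\ \tfrac18\max(u_j,v_j)\big\}.
\]
For $0\le r\le r_j$, the measure $\mu_j^r$ is a probability distribution and satisfies (\ref{dom}) for the input to which $S_j$ belongs. In particular, if $r_j+r_{j+2}\ge h$, then (\ref{ic}) holds whenever the owner of $S_j$ is the sender.
\end{lemma}

\begin{proof}
The masses are nonnegative because $r\le\min(w_j,w_{j+4})$. It suffices to treat a linear $f$, with coefficients $(s,t)$. In $\nu_j$, move mass $u_j$ from each of $11$ and $10$ to their midpoint. In $\nu_{j+4}$, move mass $v_j$ from each of $00$ and $10$ to their midpoint. Then apply Jensen's inequality to each of the two measures, as in the refined Young inequality of Ref.~\cite{KM}. For $\mu=\mu_j^r$ this shows that the right side of (\ref{dom}) exceeds the left side by at least
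\begin{equation}\label{gain}
u_j\,e^s(e^{t/2}-1)^2+v_j\,(e^{s/2}-1)^2-r\,(e^s-1)(e^t-1).
\end{equation}

Put $\sigma=e^{s/2}-1$, $\rho=e^{t/2}-1$ and $z=(1+\sigma)\rho$. Then $(e^s-1)(e^t-1)=\sigma\rho(2+\sigma)(2+\rho)$. This is at most $z^2+4\sigma z$ if $\sigma,\rho>0$. It is at most $4|\sigma\rho|\le4|\sigma|(|z|+|\sigma|)$ if $\sigma,\rho<0$. Otherwise it is not positive. In every case it is at most $(|z|+2|\sigma|)^2\le2z^2+8\sigma^2$, so
\[
(e^s-1)(e^t-1)\le2e^s(e^{t/2}-1)^2+8(e^{s/2}-1)^2 .
\]
Replacing $(s,t)$ by $(-t,-s)$ and multiplying by $e^{s+t}$ gives the same inequality with $2$ and $8$ exchanged. Hence (\ref{gain}) is nonnegative for $0\le r\le r_j$.

For the last statement take $r=\min(r_j,h)$. Then $0\le h-r\le r_{j+2}$. By (\ref{same}) one distribution serves both inputs, and Lemma \ref{suf} applies.
\end{proof}

\section{Local randomness in Hardy's correlations}

Following Ref.~\cite{gazi}, denote the inputs by $0_A,1_A,0_B,1_B$. The inputs $1_A,0_B,0_A,1_B$ are locally random when $p_1,p_2,p_3,p_4$, respectively, equal $\frac12$.

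\subsection{Correlations respecting no-signaling}

By Eq.~(\ref{chain}), the marginals of Hardy boxes are exactly the vectors with $0<p_1\le p_2\le p_3\le p_4<1$. So any set of inputs can be locally random, as found in Ref.~\cite{gazi}.

Imposing the TLM inequality still permits two such inputs. Take
\begin{equation}\label{mlbox}
(p_1,p_2,p_3,p_4)=(\tfrac14,\tfrac12,\tfrac12,\tfrac34),\qquad h=\tfrac18 .
\end{equation}
Using the indicators of $S_1,\dots,S_4$ as outputs, we get $C_{00}=1$, $C_{10}=C_{01}=1/\sqrt3$ and $C_{11}=-1/3$. Both sides of (\ref{tlm}) equal $4/(3\sqrt3)$.

\subsection{Correlations respecting information causality}

\begin{lemma}\label{three}
A box with $h>0$ violates IC if $d_i=d_{i+4}=d_k=0$ for some $i$ and $k$ of opposite parity.
\end{lemma}

\begin{proof}
By the symmetries of the octagon we may assume that $d_2=d_6=d_3=0$. Then $p_2=p_3$, and $S_3$ implies both $S_2$ and $S_4$. Given $S_1$, the event $S_2$ fails with probability $u=d_1/p_1$, and $S_4$ fails with probability $v=(p_8-d_8)/p_1=(h+d_1)/p_1$.

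In Lemma \ref{nec}, prepare $S_1$ with probability $\epsilon$ and $S_3$ otherwise, and take $y=0$. As $\epsilon\to0$,
\[
D(Q_0\|P_0)=\ln\frac1{p_2}-H_2(\epsilon u)+O(\epsilon),\quad
I(\tau:b_1)=H_2(\epsilon v)-\epsilon H_2(v),\quad
\mathbb EK_\tau=\ln\frac1{p_2}+O(\epsilon).
\]
Thus (\ref{steer}) requires $(v-u)\,\epsilon\ln(1/\epsilon)\le O(\epsilon)$. This fails for small $\epsilon$, since $v-u=h/p_1>0$.
\end{proof}

\begin{theorem}\label{marg}
The following statements about $(p_1,p_2,p_3,p_4)$ are equivalent.
\begin{enumerate}
\item[(a)] They are the marginals of a Hardy box that respects IC.
\item[(b)] $0<p_1<p_2<p_3<p_4<1$.
\item[(c)] They are the marginals of a quantum Hardy box.
\end{enumerate}
In particular, IC allows any one input of a Hardy box to be locally random, but never two.
\end{theorem}

\begin{proof}
A Hardy box has $d_1=d_2=d_3=0$. If any of $d_5,d_6,d_7$ also vanishes, Lemma \ref{three} applies. By (\ref{chain}), (a) implies (b).

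Assume (b), and let $p'$ be the marginals of any quantum Hardy box \cite{hardy}. For small $\eta>0$ the numbers $p''_j=(p_j-\eta p'_j)/(1-\eta)$, $j=1,\dots,4$, are increasing and lie in $(0,1)$. Let the parties share a uniform number in $[0,1]$ and declare $S_j$ true when it is below $p''_j$. This local box has $d_1=d_2=d_3=0$. Mixing it with weight $\eta$ of the quantum box proves (c).

Finally, (c) implies (a) because quantum boxes respect IC.
\end{proof}

Table \ref{t1} compares the results. The box (\ref{mlbox}) violates IC by Theorem \ref{marg}, so the original principle is strictly stronger than macroscopic locality in this scenario.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
Cases in Ref.~\cite{gazi} & Locally random inputs & Condition of Ref.~\cite{gazi} & IC & Quantum\\
\hline
1--5 & three or four inputs & no & no & no\\
6--8 & $\{0_A,1_A\}$, $\{0_B,1_B\}$, $\{1_A,1_B\}$ & no & no & no\\
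9--11 & $\{0_A,0_B\}$, $\{0_A,1_B\}$, $\{1_A,0_B\}$ & yes & no & no\\
12--15 & one input & yes & yes & yes\\
\hline
\end{tabular}
\caption{Whether a Hardy box can have the listed inputs locally random.}\label{t1}
\end{table}

\subsection{Correlations in quantum mechanics}

Quantum mechanics keeps the marginals apart by a definite amount, in every dimension. Take a pure state $\psi$ and projectors $\Pi_j$ for the events $S_j$. Hardy's zeros say that $\Pi_1\psi=\Pi_2\Pi_1\psi$, $\Pi_2\Pi_7\psi=0$ and $\Pi_8\Pi_3\psi=0$. Moreover $\|(\Pi_2-\Pi_3)\psi\|^2=d_6$ and $\|(\Pi_8-\Pi_7)\psi\|^2=d_7$. Therefore
\begin{align*}
h&=\|\Pi_8\Pi_1\psi\|^2=\|\Pi_1\Pi_8(\Pi_2-\Pi_3)\psi\|^2\le d_6,\\
h&=\langle\Pi_1\psi|\Pi_8\psi\rangle=\langle\Pi_1\psi|\Pi_2(\Pi_8-\Pi_7)\psi\rangle\le\sqrt{d_7}.
\end{align*}
The reflection gives $h\le\sqrt{d_5}$. So if two of $p_1,\dots,p_4$ are within $\Delta$ of $\frac12$, a quantum Hardy box has
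\begin{equation}\label{qbound}
h\le\sqrt{2\Delta}.
\end{equation}

\subsection{Approximate local randomness}

Let $h_{\rm IC}(\Delta)$ be the supremum of $h$ over Hardy boxes that respect IC and have two of $p_1,\dots,p_4$ within $\Delta$ of $\frac12$. It tends to zero far more slowly than the quantum bound (\ref{qbound}).

\begin{theorem}\label{rate}
As $\Delta\to0$,
\[
h_{\rm IC}(\Delta)=\frac{1+o(1)}{2e\ln(1/\Delta)} .
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\ln(1/\Delta)$ and $\delta=h/p_1=P(\neg S_4|S_1)$.

\emph{Upper bound.} The marginals are ordered, so two consecutive ones are within $\Delta$ of $\frac12$. By the reflection we may assume that they are $p_2,p_3$ or $p_3,p_4$. In these two cases put, respectively,
\[
(S,E,E',u,v)=(S_3,S_2,S_4,0,\delta)\qquad\text{or}\qquad(S,E,E',u,v)=(S_7,S_8,S_6,1-\delta,1).
\]
In both cases $S$ and $E$ have probability $\frac12+O(\Delta)$. Given $S$, the event $E$ fails with probability $O(\Delta)$ and $E'$ never fails. Given $S_1$, they fail with probabilities $u$ and $v$. All implied constants in this part are absolute.

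Prepare $S_1$ with probability $\epsilon$ and $S$ otherwise. Let $y$ be the input of $E$ and $y'$ that of $E'$. Using $|H_2(p)-H_2(q)|\le H_2(|p-q|)$, we find
\[
D(Q_y\|P_y)=\ln2-H_2(\epsilon u)+O(\Delta\Lambda),\qquad
\mathbb EK_\tau=\ln2+\epsilon\ln\frac1{2p_1}+O(\Delta).
\]
Hence (\ref{steer}) becomes
\begin{equation}\label{robust}
H_2(\epsilon v)-\epsilon H_2(v)-H_2(\epsilon u)\le\epsilon\ln\frac1{2p_1}+O(\Delta\Lambda).
\end{equation}
In the first case the left side equals $\epsilon\delta\ln(1/\epsilon)+\varphi(\epsilon\delta)-\epsilon\varphi(\delta)$, where $\varphi(z)=-(1-z)\ln(1-z)$. Since $\varphi$ is concave and $\varphi(0)=0$, this is at least $\epsilon\delta\ln(1/\epsilon)$. In the second case it equals $H_2(\epsilon)-H_2(\epsilon-\epsilon\delta)\ge\epsilon\delta H_2'(\epsilon)$. In both cases it is at least $\epsilon\delta\ln[(1-\epsilon)/\epsilon]$.

Multiply (\ref{robust}) by $p_1/\epsilon$ and take $\epsilon=\Delta\Lambda^2$. The maximum of $p\ln[1/(2p)]$ is $1/(2e)$, so
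\[
h\,(1-o(1))\,\Lambda\le\frac1{2e}+O(1/\Lambda).
\]

\emph{Lower bound.} Fix $0<\kappa<1$ and consider the Hardy box with
\[
p_1=1-p_4=\frac1{2e},\qquad p_2=1-p_3=\frac12-\Delta,\qquad h=\frac{\kappa}{2e\Lambda}.
\]
Here $\delta=\kappa/\Lambda$. We show that the box respects IC for all small $\Delta$. It is invariant under the reflection, so we need only treat Alice as the sender.

For small $\Delta$ we have $u_7=p_1$ and $v_7=2\Delta$, so $r_7=\Delta$. By Lemma \ref{slack}, the distribution $\mu=\mu_7^\Delta$ satisfies (\ref{dom}) for $x=0$. In the coordinates $(S_2,S_4)$,
\[
\mu=(\tfrac12-2\Delta)[11]+(\tfrac12-p_1+2\Delta)[01]+(p_1-\Delta)[00]+\Delta[10].
\]
For $x=1$ we must show that
\[
\Phi_\Delta(s,t)=\int e^f\,d\mu-p_1e^{s+(1-\delta)t}-(1-p_1)e^{f(\omega')}\ge0,
\]
where $f$ is linear with coefficients $(s,t)$, and $\omega'=(p_2-p_1,\,p_4-p_1+h)/(1-p_1)$ is the state prepared by $S_5$. As $\Delta\to0$, the point $\omega'$ tends to the barycenter of
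\[
\nu=(\tfrac12-p_1)[11]+(\tfrac12-p_1)[01]+p_1[00].
\]
This barycenter is interior to the triangle with corners $11$, $01$, $00$.

First consider large $(s,t)$. Put $\theta=e^\kappa p_1<\frac12$. Since $\Delta^\delta=e^{-\kappa}$,
\[
p_1e^{s+(1-\delta)t}\le(\theta e^{s+t})^{1-\delta}(\Delta e^s)^\delta\le\theta e^{s+t}+\Delta e^s .
\]
There is $\eta>0$, depending only on $\kappa$, such that for all small $\Delta$ the measure $\mu-\theta[11]-\Delta[10]$ has mass at least $\eta$ at each corner of the triangle, and the disk of radius $\eta$ about $\omega'$ lies in the triangle. At some corner, $f$ is then at least $f(\omega')+\eta|(s,t)|$. So $\Phi_\Delta\ge0$ whenever $\eta e^{\eta|(s,t)|}\ge1$, that is, outside a disk that does not depend on $\Delta$.

On that closed disk, $\Phi_\Delta$ and its first two derivatives converge uniformly to those of a function $\Phi_0$, which is the gap in Jensen's inequality for $\nu$. The three corners are not collinear. Hence $\Phi_0$ is positive away from the origin and has a positive definite Hessian at the origin. Each $\Phi_\Delta$ vanishes at the origin together with its gradient, because $\mu$ and the ensemble prepared by $x=1$ both have mass $1$ and mean $(p_2,p_4)$. It follows that, for small $\Delta$, the function $\Phi_\Delta$ is convex and nonnegative on a fixed small disk about the origin. By uniform convergence it is positive on the rest of the large disk.

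Lemma \ref{suf} now shows that the box respects IC. Since $\kappa<1$ was arbitrary, the theorem follows.
\end{proof}

\section{Other faces of the no-signaling polytope}

Two locally random inputs force a fourth zero in a Hardy box. The same methods decide every pattern of zeros. For comparison, the zero sets of quantum boxes with $h>0$ are, up to symmetry, exactly the subsets of $\{1,2,3\}$ and of $\{1,3,5\}$ \cite{rai,chen}.

\begin{theorem}\label{faces}
A set $\mathcal Z$ is the zero set of a box that has $h>0$ and respects IC if and only if, up to a symmetry of the octagon, it is contained in
\[
\{1,2,3,4\},\qquad\{1,4,7\}\qquad\text{or}\qquad\{1,3,5\}.
\]
\end{theorem}

\begin{proof}
\emph{Necessity.} Lemma \ref{three} excludes one pattern. We exclude two more.

Suppose that $\mathcal Z\supseteq\{1,3,5,7\}$. Then $S_1$ is perfectly correlated with $S_2$, and $S_3$ with $S_4$. So $C_{10}=C_{01}=1$, and (\ref{tlm}) gives $C_{00}=C_{11}$. Since $p_1=p_2$ and $p_3=p_4$, this means $P(S_2\wedge S_3)=P(S_1\wedge S_4)$. These probabilities are $h+d_4$ and $d_4$, contradicting $h>0$.

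Suppose that $\mathcal Z\supseteq\{1,2,4,7\}$. (One box with this pattern was excluded in Ref.~\cite{GM} by the extended principle.) By (\ref{cond}), $S_1$ implies $S_8$ and $S_2$, while $S_7$ implies $S_8$ and $\neg S_2$. Prepare $S_1$ and $S_7$ with probabilities proportional to $p_1$ and $p_7$. For $y=1$, inequality (\ref{steer}) reads
\[
\ln\frac1{p_8}+H(\tau)\le\ln\frac1{p_1+p_7}+H(\tau).
\]
But (\ref{pj}) gives $p_1+p_7=2h+d_3+d_8=p_8+h$, again a contradiction.

Now let $\mathcal Z$ avoid these three patterns and their images. If it contains a pair $\{i,i+4\}$, all its elements have the same parity and there are at most three of them. It then lies in a rotation of $\{1,3,5\}$.

Otherwise $\mathcal Z$ lies in one of the sixteen sets that contain one element of each such pair. These are the eight rotations of $\{1,2,3,4\}$ and the eight rotations of $\{1,2,4,7\}$. In the second case the inclusion must be proper. Of the three-element subsets of $\{1,2,4,7\}$, the sets $\{1,2,4\}$ and $\{7,1,2\}$ lie within four consecutive indices. The other two are $\{1,4,7\}$ and its rotation $\{4,7,2\}$.

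\emph{Sufficiency.} For each of the three sets, take $d_j=0$ on the set and $d_j=8h$ elsewhere. Normalization fixes $h$. Table \ref{t2} lists the relevant values of $r_j$, and Lemma \ref{slack} gives (\ref{ic}) for both senders. To obtain a smaller zero set, mix in the corresponding deterministic boxes. The parties can do this with shared randomness, so IC is preserved.
\end{proof}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Zero set & $h$ & Alice sends & Bob sends\\
\hline
$\{1,2,3,4\}$ & $1/34$ & $r_7=h$ & $r_6=r_8=h/2$\\
$\{1,4,7\}$ & $1/42$ & $r_3=h$ & $r_6=h$\\
$\{1,3,5\}$ & $1/42$ & $r_7=h$ & $r_8=h$\\
\hline
\end{tabular}
\caption{Nonlocal boxes that respect IC and have maximal zero sets. The entries with $r_j=h$ have $u_j=v_j=8h$. The entries with $r_j=h/2$ have $\{u_j,v_j\}=\{h,8h\}$.}\label{t2}
\end{table}

The first row is a Hardy box with one locally random input, since $p_3=\frac12$. It lies in a quantum void, yet no number of copies of it violates IC.

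\section{Conclusion}

The gap found in Ref.~\cite{gazi} closes: the original principle of information causality gives exactly the quantum restrictions on the marginals of Hardy's correlations. The agreement does not extend to approximate local randomness, where IC allows a success probability of order $1/\ln(1/\Delta)$, or to all quantum voids. No better protocol can remove these remaining differences.

Theorem \ref{equiv} applies beyond Hardy's argument. Every constraint derived from the extended inequality (\ref{ext}), in any finite bipartite scenario, already follows from the principle as first stated.

Our proofs that particular boxes respect IC allow copies of the box and shared randomness. We have not determined whether these boxes still respect IC when the parties also share entangled states.

\end{document}
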